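\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\tauiso}{\tau_{\mathrm{iso}}}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dep}{depth}

\title{A short proof of the extremal theorem for non-isomorphic spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tauiso(G)$ count the spanning trees of $G$ up to isomorphism. Yan and
Zhang proved that, for fixed $d\ge3$ and large $n$, the graph $K_{d,n-d}$ is
the only minimizer of $\tauiso$ among connected $n$-vertex graphs of minimum
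degree at least $d$. We give a shorter, self-contained proof of this theorem
and of the accompanying stability theorem. The main new step shows that if
such a graph has polynomially many spanning-tree types, then each of its
depth-first search trees has a vertex with $\Omega(n/(\log n)^5)$ children.
\end{abstract}

\maketitle

\section{Introduction}

The complete graph $K_n$ has $n^{n-2}$ spanning trees, by Cayley's
formula~\cite{cayley}. Otter~\cite{otter} showed that they fall into
$(\alpha+o(1))^n$ isomorphism classes, where $\alpha\approx2.956$. For a
connected graph $G$, we call the isomorphism classes of its spanning trees
\emph{types} and denote their number by $\tauiso(G)$.

Regular graphs of large degree behave much like $K_n$. Lee~\cite{lee} proved
that they have exponentially many types, even when they are only almost
regular. Wang~\cite{wang} showed that the base of the exponential approaches
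$\alpha$ under a spectral assumption, and Beke~\cite{beke} removed that
assumption.

A minimum-degree condition gives far less, since $K_{d,n-d}$ has only
$\Theta_d(n^{d-1})$ types. For large $d$, Bitonti, Michel and
Scott~\cite{bms} proved that minimum degree $d$ forces $n^{\Omega(d)}$ types,
and conjectured that it forces $\Omega(n^{d-1})$. Yan and Zhang~\cite{yz}
settled the conjecture in the following exact form, of which we give a
simpler proof.

\begin{theorem}[Yan and Zhang]\label{thm:main}
Let $d\ge3$, and let $n$ be large in terms of $d$. If $G$ is a connected
graph on $n$ vertices with $\delta(G)\ge d$, then
\[
  \tauiso(G)\ge\tauiso(K_{d,n-d}),
\]
and the inequality is strict unless $G\cong K_{d,n-d}$.
\end{theorem}

The right-hand side is $A_dn^{d-1}+O_d(n^{d-2})$, where $A_d>0$ is the
constant defined in Section~\ref{sec:comparison}. The same argument gives
the stability theorem of~\cite{yz}, with an explicit bound on the number of
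exceptional vertices.

\begin{theorem}[Stability]\label{thm:stability}
Let $d\ge3$ and $C>0$, and let $n$ be large in terms of both. If $G$ is a
connected graph on $n$ vertices with $\delta(G)\ge d$ and
$\tauiso(G)\le Cn^{d-1}$, then some set of $d$ vertices is the neighbourhood
of at least $n-d-2C/A_d$ vertices.
\end{theorem}

We assume no result from~\cite{yz}, but our framework is theirs: depth-first
search (DFS) trees, branch profiles and their affine dimension, moves that
decrease the sum of depths, and cores. Lemmas~\ref{lem:dimension}
and~\ref{lem:sumset} are their Lemmas~3.1 and~3.5, and
Proposition~\ref{prop:path} strengthens their Proposition~3.6. All three
receive shorter proofs here.

The main new observation is that the depth-decreasing moves have linearly
independent effects. It leads to Proposition~\ref{prop:children}, which
finds almost linearly many subtrees with a common parent. That proposition
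lets us dispense with the heavy-path decomposition, the selection of subtrees
of equal order, the recovery lemma and the centroid argument
of~\cite[Lemmas~4.4--4.8]{yz}.

\medskip
\noindent\textbf{Organization.}
We outline the argument in Section~\ref{sec:overview} and prove the counting
tools in Section~\ref{sec:tools}. In Section~\ref{sec:weak} we find many
vertices with the same $d$ neighbours, and in Section~\ref{sec:comparison}
we count the types that they produce. Both theorems are deduced in
Section~\ref{sec:main}.

\medskip
\noindent\textbf{Terminology.}
All graphs are finite and simple. In a rooted tree $T$, the subtree formed by
$v$ and its descendants is $T_v$. The \emph{depth sum} $\sigma(T)$ is the sum
of the distances from the root, so $\sigma(T_v)\le\sigma(T)$. We write
$\bullet$ for the one-vertex tree. A \emph{DFS tree} of $G$ is a rooted
spanning tree such that every edge of $G$ joins a vertex to one of its
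ancestors. A connected graph has a DFS tree with any prescribed root. We also
count types of trees with a root or with two ordered marks. Among the
spanning trees of an $n$-vertex graph $G$ there are at most $n\tauiso(G)$ and
$n^2\tauiso(G)$ of these, respectively.

A \emph{piece} is a nonempty set $U\subsetneq V(G)$ with $G[U]$ connected;
single vertices are allowed. A \emph{hanging} of $U$ is a spanning forest of
$G[U]$ together with one edge of $G$ from each component to a vertex outside
$U$. The components are its \emph{branches}, each rooted at its end of that
edge. The \emph{profile} of the hanging is the sum of the unit vectors
$\ee_{(x,R)}$ over its branches, where $R$ is the rooted type of the branch
and $x\notin U$ is the vertex to which it is attached. The \emph{dimension}
of a set of real vectors is the dimension of the span of their differences.

For a $d$-set $S$, put $X(S)=\{v:N_G(v)=S\}$. As in~\cite{yz}, the members of
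$S$ are \emph{hubs} and $V(G)\setminus(S\cup X(S))$ is the \emph{remainder}.

\section{Proof overview}\label{sec:overview}

Most of our bounds come from one principle. Suppose that we make $t$
independent choices in a spanning tree, and that some isomorphism invariant
is a fixed vector plus one vector for each choice. If the vectors available
for each choice have dimension at least $q$, then there are at least
$\binom{t+q}{q}$ types (Lemma~\ref{lem:sumset}).

Assume that $\tauiso(G)\le Cn^{d-1}$, and take $k=O(\log n)$ with
$2^k>n^2\tauiso(G)$. We first show that $G$ has no path on $8k^3$ vertices.
Next, a piece of order at least $2k$ offers choices of dimension at least
$k$, so no level of a DFS tree carries $k$ subtrees that large. Hence fewer
than $8k^4$ vertices have large subtrees, and some vertex $p$ has at least
$n/(16k^5)$ children.

All edges leaving the subtrees at these children end on one path, namely the
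path from the root to $p$. Two marks therefore reveal the sum of their
profiles. Each subtree offers dimension at least $d$ unless it is a single
vertex of degree $d$. Since $G$ does not have $n^{d-o(1)}$ types, at least
half of the subtrees are such vertices, and $n^{1-o(1)}$ of them have the
same neighbourhood $S$.

Finally, a remainder of order $r$ multiplies the bipartite count by at least
$(1-o(1))(1+r/2)$, and an edge inside $S$ also gains a constant factor. This
one estimate gives both stability and uniqueness.

\section{Counting tools}\label{sec:tools}

In this section $G$ is a connected $n$-vertex graph with $\delta(G)\ge3$. We
study the choices within one piece, then sums of choices, and finally the
choices along a long path.

\subsection{Rearranging one piece}

The profiles of a single vertex of degree $d$ have dimension $d-1$. Every
other piece does better.

\begin{lemma}\label{lem:dimension}
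If $\delta(G)\ge d\ge3$, then the profiles of a piece $U$ have dimension at
least $d$, unless $U$ is a single vertex of degree $d$.
\end{lemma}

We obtain this from a sequence of hangings that will be used twice more. It
extends the sequence of rooted trees in~\cite[Lemma~3.2]{yz} by allowing
subtrees to be cut off. Its length is estimated as in the proof
of~\cite[Proposition~4.1]{yz}.

\begin{lemma}\label{lem:chain}
Let $U$ be a piece with $|U|\ge2$, and let $pc$ be an edge with $c\in U$ and
$p\notin U$. There are hangings $\Phi_0,\ldots,\Phi_s$ of $U$, with
$s\ge|U|/2$, such that each $\Phi_i$ has a branch $R_i$ attached by the edge
$pc$ and the following holds. The step from $\Phi_{i-1}$ to $\Phi_i$ replaces
$R_{i-1}$ by $R_i$ and at most one other branch, and the total depth sum of
these new branches is less than $\sigma(R_{i-1})$.
\end{lemma}

\begin{proof}
Let the only branch $R_0$ of $\Phi_0$ be a DFS tree of $G[U]$ rooted at $c$.
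Visit the vertices $y\ne c$ in order of non-increasing depth in $R_0$. When
we reach $y$, its path to $c$ is still the one in $R_0$, because no vertex of
that path has been visited. Go upwards through the neighbours of $y$ on this
path, omitting its parent, and make each in turn the parent of $y$. After
that, if $y$ has a neighbour outside $U$, cut off the current subtree at $y$
and attach it to one such neighbour as a new branch rooted at $y$. Each of
these steps reduces the depth of $y$ within its branch and increases no
depth, so it has the required form.

Let $e$ be the number of edges of $G[U]$, and let $b$ be the number of
vertices of $U$ with a neighbour outside $U$. There is one step for each of
the $e-|U|+1$ edges of $G[U]$ not in $R_0$, and there are $b-1$ cuts. The $b$
vertices have degree at least one in $G[U]$, and all others have degree at
least three. Thus $2e\ge3|U|-2b$, and $s=e-|U|+b\ge|U|/2$.
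\end{proof}

The $i$th step changes the profile by
\begin{equation}\label{eq:triangular}
  -\ee_{(p,R_{i-1})}
  +\bigl(\text{terms $\ee_{(x,R)}$ with $\sigma(R)<\sigma(R_{i-1})$}\bigr).
\end{equation}
Since $\sigma(R_0)>\cdots>\sigma(R_{s-1})>0$, these $s$ vectors are linearly
independent, and they remain so if all coordinates $(x,\bullet)$ are deleted.

\begin{proof}[Proof of Lemma~\ref{lem:dimension}]
A single vertex of degree greater than $d$ has at least $d+1$ distinct unit
vectors as profiles. So let $|U|\ge2$, and fix an edge $pc$ with $c\in U$ and
$p\notin U$. If $U=\{c,v\}$, then each neighbour $x\notin U$ of $v$ gives the
profiles $\ee_{(x,K_2)}$ and $\ee_{(p,\bullet)}+\ee_{(x,\bullet)}$. All these
vectors are linearly independent, so the dimension is at least
$2(d-1)-1\ge d$.

If $|U|\ge3$, let $v$ and $y$ be the first two vertices visited in the proof
of Lemma~\ref{lem:chain}. As $v$ has no children in $R_0$, each neighbour of
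$v$ other than its parent gives a difference of two profiles. Indeed, the
neighbours in $U$ give steps, and so does one outside neighbour $x$, if there
is any. Every further outside neighbour $x'$ gives
$\ee_{(x',\bullet)}-\ee_{(x,\bullet)}$, by moving the branch $v$ from $x$ to
$x'$. The only possible proper descendant of $y$ is $v$, so $y$ has a
neighbour that is neither its parent nor a descendant. This gives one more
step. We have found at least $d$ differences, and they are linearly
independent by the remark after~\eqref{eq:triangular}.
\end{proof}

\subsection{Sums of choices}

We prove the next lemma by counting along parallel lines, a standard device
for sumsets (see, for example,~\cite{fgss}).

\begin{lemma}\label{lem:sumset}
If $E_1,\ldots,E_t$ are nonempty finite subsets of a real vector space, each
of dimension at least $q$, then $|E_1+\cdots+E_t|\ge\binom{t+q}{q}$.
\end{lemma}

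\begin{proof}
We use induction on $t+q$; the cases $t=0$ and $q=0$ are trivial. Put
$Y=E_1+\cdots+E_{t-1}$ and $Z=Y+E_t$. Choose distinct $a,a'\in E_t$, and let
$\pi$ be the quotient map by the span of $u=a'-a$. On each line in direction
$u$ that meets $Z$, take the last point $z$ of $Z$. Then $z\notin Y+a$, since
otherwise $z+u\in Y+a'\subseteq Z$. Hence $|Z|\ge|Y|+|\pi(Z)|$. Now $\pi(Z)$
is the sum of the sets $\pi(E_i)$, each of dimension at least $q-1$, so
\[
  |Z|\ge\binom{t-1+q}{q}+\binom{t+q-1}{q-1}=\binom{t+q}{q}.\qedhere
\]
\end{proof}

\subsection{Long paths}

We divide a long path into blocks and ask whether each block contains a
cycle. The same alternative is applied to single branches
in~\cite[Lemma~3.8]{yz}.

\begin{proposition}\label{prop:path}
If $k\ge1$ is an integer and $G$ has a path on $8k^3$ vertices, then
$n^2\tauiso(G)\ge2^k$.
\end{proposition}

\begin{proof}
Extend the path $P=x_1x_2\cdots x_{8k^3}$ to a spanning tree $T$. The
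\emph{bag} of $x_j$ is its component in $T-E(P)$, rooted at $x_j$. Partition
$V(G)$ into \emph{blocks} $V_1,\ldots,V_k$, in order along $P$, each made of
$8k^2$ consecutive bags.

\smallskip
\noindent\emph{Every $G[V_i]$ contains a cycle.}
Root $G[V_i]$ at its first vertex on $P$. It has two spanning trees with
different depth sums: a DFS tree, and the tree obtained from it by making the
upper end of a non-tree edge the parent of the lower end. Choose one of the
two in each block, add the $k-1$ edges of $P$ between blocks, and mark the
ends of $P$. The $i$th added edge is the only edge on the path between the
marks that has exactly $|V_1|+\cdots+|V_i|$ vertices on the side of $x_1$.
The marked type therefore determines the rooted type chosen in every block,
and we obtain $2^k$ marked types.

\smallskip
\noindent\emph{Some $G[V_i]$ contains no cycle.}
Then $G[V_i]=T[V_i]$. A deepest vertex of a bag has degree at most two in
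$T$, so every bag in $V_i$ sends an edge of $G$ out of $V_i$. Reversing $P$
if necessary, we may assume that at least $4k^2\ge k(2k+1)+1$ of these bags
send an edge to $A=V_1\cup\cdots\cup V_{i-1}$. Choose $k+1$ of them, called
\emph{anchors}, with at least $2k$ bags in the gap between any two
consecutive anchors.

Start with the two trees $T[A]$ and $T-A$, add a fixed edge from each anchor
to $A$, and delete any one edge of $P$ between each two consecutive anchors.
The deletions split $T-A$ into components with one anchor each, so the result
is a spanning tree. Root it at $x_1$ and consider its \emph{depth polynomial}
$\sum_v z^{\dep(v)}$. The depths in a gap depend only on the edge deleted
there, and all other depths are fixed. The polynomial is thus a fixed
polynomial plus one summand for each gap.

Fix a gap. There are integers $\lambda,\mu$ such that a vertex $x_j$ in the
gap has depth $\lambda+j$ if the deleted edge comes after it, and $\mu-j$
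otherwise. Shifting the deleted edge from $x_{j-1}x_j$ to $x_jx_{j+1}$
changes the summand by
\[
  (z^{\lambda+j}-z^{\mu-j})\,g_j(z),
\]
where $g_j$ is the depth polynomial of the bag of $x_j$, so $g_j(0)=1$. Among
the at least $2k$ indices in the gap, either $k$ satisfy $\lambda+j<\mu-j$ or
$k$ satisfy $\lambda+j>\mu-j$. The corresponding $k$ changes have lowest
terms of different degrees, so they are linearly independent.
Lemma~\ref{lem:sumset} gives $\binom{2k}{k}\ge2^k$ depth polynomials, and
hence $2^k$ rooted types.
\end{proof}

\section{Weak stability}\label{sec:weak}

This section proves two propositions. The first describes the DFS trees of a
graph with few types.

\begin{proposition}\label{prop:children}
Let $G$ be a connected $n$-vertex graph with $\delta(G)\ge3$, and let $k$ be
an integer with $2^k>n^2\tauiso(G)$. Every DFS tree of $G$ has fewer than
$8k^3$ levels and has a vertex with at least $n/(16k^5)$ children.
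\end{proposition}

The second finds many vertices with the same neighbourhood among those
children.

\begin{proposition}\label{prop:class}
Under the hypotheses of Theorem~\ref{thm:stability}, some $d$-set $S$
satisfies $|X(S)|\ge n/(\log n)^{3d+6}$.
\end{proposition}

Both proofs use the following property of a DFS tree $T$. Every edge of $G$
leaving a subtree $T_c$ ends at a proper ancestor of $c$. So we may take any
subtrees whose roots have a common positive depth, and replace them
independently by hangings of their vertex sets. The result is always a
spanning tree of $G$.

\subsection{Proof of Proposition~\ref{prop:children}}

It suffices to bound the number of large subtrees on each level.

\begin{proof}
Let $T$ be a DFS tree. Proposition~\ref{prop:path} gives the bound on the
number of levels. Call a vertex $v$ \emph{big} if $|T_v|\ge2k$.

\begin{claim}
Every level contains fewer than $k$ big vertices.
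\end{claim}

\begin{poc}
Suppose that $k$ big vertices have depth $j$. Since $k\ge2$, we have $j\ge1$.
For each such vertex $c$, apply Lemma~\ref{lem:chain} to $V(T_c)$, with $p$
the parent of $c$, and choose any of the resulting hangings. In the spanning
tree $F$ so obtained, record the rooted types of the subtrees at depth $j$:
\[
  \sum_{v:\ \dep_F(v)=j}\ee_{F_v}.
\]
All branches are attached to unchanged vertices of depth less than $j$. The
record is therefore a fixed vector plus one summand for each piece, depending
only on the hanging of that piece.

The branch $R_i$ contributes $\ee_{R_i}$. Any other branch contributes only
descendant subtrees of itself, whose depth sums do not exceed its own. So the
$i$th step changes the summand by $-\ee_{R_{i-1}}$ plus terms of smaller
depth sum. As with~\eqref{eq:triangular}, these changes are linearly
independent, and there are at least $|T_c|/2\ge k$ of them.
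Lemma~\ref{lem:sumset} gives $\binom{2k}{k}\ge2^k>n\tauiso(G)$ rooted types,
a contradiction.
\end{poc}

Thus fewer than $8k^4$ vertices are big. We may assume that the root is big,
since otherwise $n/(16k^5)<1$. Every vertex that is not big then lies in a
subtree of order at most $2k-1$ rooted at a child of a big vertex. If
$\Delta$ is the largest number of children of a vertex, this gives
\[
  n\le8k^4\bigl(1+(2k-1)\Delta\bigr)\le16k^5\Delta.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:class}}

We now vary subtrees with a common parent. As in~\cite[Lemma~4.7]{yz}, some
are set aside to give the marked vertices large degree.

\begin{proof}
Put $k=\lceil(d+2)\log_2n\rceil$, so that $2^k>n^2\tauiso(G)$ for large $n$.
Take a DFS tree $T$ and, by Proposition~\ref{prop:children}, a vertex $p$
with at least $n/(16k^5)$ children. Each child $c$ gives a piece $V(T_c)$.
The outside neighbours of these pieces all lie on the path of $T$ from the
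root to $p$, which has fewer than $8k^3$ vertices.

\begin{claim}
At least half of these pieces are single vertices of degree $d$.
\end{claim}

\begin{poc}
Suppose not, and put $t=\lfloor n/(768k^8)\rfloor$. By
Lemma~\ref{lem:dimension} and the pigeonhole principle, there are $3t$ pieces
whose profiles have dimension at least $d$ and whose outside neighbour
nearest the root is the same vertex $a$. Their outside neighbours lie on the
path $Q$ of $T$ from $a$ to $p$, where possibly $a=p$. Leave $t$ of these
pieces as they are, attach another $t$ to $a$ as single branches, and choose
arbitrary hangings of the last $t$.

Every resulting tree $F$ contains $Q$. Marking $a$ and $p$ identifies each
vertex of $Q$, and hence the rooted types of the components of $F-V(Q)$
attached to it. This information is a fixed vector plus the sum of the $t$
chosen profiles. By Lemma~\ref{lem:sumset}, there are at least
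$\binom{t+d}{d}$ marked types. Both marks have degree at least $t$ in $F$,
and at most $2n/t$ vertices of $F$ do. Therefore
\[
  \tauiso(G)\ge\Bigl(\frac{t}{2n}\Bigr)^2\binom{t+d}{d}
  \ge\frac{n^d}{(\log n)^{O_d(1)}},
\]
which exceeds $Cn^{d-1}$ for large $n$.
\end{poc}

We now have at least $n/(32k^5)$ vertices of degree $d$, with at most
$(8k^3)^d$ different neighbourhoods. One neighbourhood is shared by
$\Omega_d(n/(\log n)^{3d+5})$ of them.
\end{proof}

\section{The extremal comparison}\label{sec:comparison}

Fix $d\ge3$ and a set $S$ of $d$ hubs. An \emph{$S$-type} is a class of trees
containing $S$ under isomorphisms that fix every hub. A \emph{core} is an
$S$-type of trees with colour classes $S$ and $Y$ in which every vertex of
$Y$ has degree at least two. Counting edges gives $2|Y|\le d+|Y|-1$, so
$|Y|\le d-1$. The number $h_d$ of cores is therefore finite, and it is
positive because the star is a core. Set
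\[
  A_d=\frac{h_d}{d!\,(d-1)!}.
\]
We first recall the count for the extremal graph,
from~\cite[Proposition~5.1]{yz}.

\begin{proposition}\label{prop:bipartite}
We have $\tauiso(K_{d,n-d})=A_dn^{d-1}+O_d(n^{d-2})$.
\end{proposition}

The next estimate merges the constructions
of~\cite[Propositions~4.1 and~5.2]{yz}. Here and below, $o(1)$ tends to zero
as $n\to\infty$ with $d$ and $C$ fixed, uniformly in $G$.

\begin{proposition}\label{prop:compare}
Under the hypotheses of Theorem~\ref{thm:stability}, let $S$ be a $d$-set
with $|X(S)|\ge n/(\log n)^{3d+6}$, and let $r$ be the order of the
remainder. Put $\eta=1$ if $G[S]$ has an edge and $\eta=0$ otherwise. Then
\[
  \tauiso(G)\ge(1-o(1))\Bigl(1+\frac r2\Bigr)
  \Bigl(1+\frac{\eta}{h_d}\Bigr)A_dn^{d-1}.
\]
\end{proposition}

\subsection{The bipartite count}

We count $S$-types and then forget the labels of the hubs.

\begin{proof}[Proof of Proposition~\ref{prop:bipartite}]
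Let $n>2d$, and let $S$ be the smaller side. In a spanning tree, the smallest
subtree containing $S$ is a core, and every other vertex is a leaf at a hub.
An $S$-type thus amounts to a core and a vector of $d$ leaf counts with sum
$n-d-|Y|$. This gives $h_dn^{d-1}/(d-1)!+O_d(n^{d-2})$ $S$-types, of which
$O_d(n^{d-2})$ have two hubs of equal degree. Isomorphisms between spanning
trees preserve the smaller colour class. Hence each type corresponds to at
most $d!$ $S$-types, and to exactly $d!$ when the hub degrees are distinct.
\end{proof}

Although we only need $A_d>0$, its value is easy to find, as in~\cite{yz}.
The bipartite Pr\"ufer code (see~\cite{moon}) matches labelled trees having
colour classes $S$ and $Y$ with pairs of words, of length $|Y|-1$ over $S$
and $d-1$ over $Y$, in which each vertex $v$ occurs $\deg(v)-1$ times. For a
core, the second word uses every letter. The $|Y|!$ labellings of a core are
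all different, since two vertices of $Y$ with the same neighbourhood would
create a cycle. So $h_d=\sum_{j=1}^{d-1}d^{j-1}\genfrac\{\}{0pt}{}{d-1}{j}$,
where the braces denote Stirling numbers of the second kind.

\subsection{The gain from a remainder or an extra edge}

We repeat the count with one more choice, the way in which the remainder is
attached.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Write $X=X(S)$ and $m=|X|$, and let $W$ be the remainder. No edge joins $W$
to $X$. An isolated vertex of $G[W]$ would have neighbourhood $S$ and so
belong to $X$. Hence each component of $G[W]$ is a piece of order at least
two whose outside neighbours are hubs. Run through the sequences of
Lemma~\ref{lem:chain}, one component after another. This gives at least
$1+r/2$ ways to hang $W$ from $S$, any two of which differ in the total depth
sum of their branches. (If $r=0$, there is one way, with no branches.)

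If $\eta=1$, fix an edge $ab$ of $G[S]$ and admit one extra core, consisting
of $ab$ and a vertex joined to all of $S\setminus\{b\}$. Put
$D=\lceil m/\log n\rceil$. Build a spanning tree of $G$ by choosing one of
the above ways to hang $W$, choosing one of the $h_d+\eta$ cores with its
non-hub vertices taken from $X$, and attaching the rest of $X$ as leaves, at
least $D$ at each hub. Since $D=o(m)$, there are $(1-o(1))m^{d-1}/(d-1)!$
vectors of leaf counts for each core.

\begin{claim}
Different choices give different $S$-types, and at most
$d!\binom{d+\lfloor r/D\rfloor}{d}$ of these $S$-types have the same type.
\end{claim}

\begin{poc}
The core is the smallest subtree containing $S$. Deleting it leaves the
branches on $W$ and single vertices of $X$, so the total depth sum of what is
left identifies the way $W$ was hung. The degrees of the hubs then give the
leaf counts.

Every hub has degree greater than $D$, while the vertices of $X$ have degree
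at most $d\le D$. A vertex of $W$ with degree greater than $D$ has at least
$D$ children in its branch, so there are at most $r/D$ such vertices. Given
the type, the $d$ labelled hubs must therefore be chosen among at most
$d+\lfloor r/D\rfloor$ vertices.
\end{poc}

The claim yields
\begin{equation}\label{eq:count}
  \binom{d+\lfloor r/D\rfloor}{d}\tauiso(G)\ge(1-o(1))
  \Bigl(1+\frac r2\Bigr)\Bigl(1+\frac{\eta}{h_d}\Bigr)A_dm^{d-1}.
\end{equation}
Both $n/m$ and $r/D$ are at most $(\log n)^{3d+7}$. Since
$\tauiso(G)\le Cn^{d-1}$, inequality~\eqref{eq:count} forces
$r\le(\log n)^{O_d(1)}$ for large $n$. Consequently $r<D$ and $m=(1-o(1))n$,
and~\eqref{eq:count} becomes the required bound.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Both theorems follow by applying Proposition~\ref{prop:compare} to the set
$S$ supplied by Proposition~\ref{prop:class}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
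Suppose that $\tauiso(G)\le\tauiso(K_{d,n-d})$. By
Proposition~\ref{prop:bipartite}, we have
$\tauiso(G)\le(1+o(1))A_dn^{d-1}$. Propositions~\ref{prop:class}
and~\ref{prop:compare} therefore apply with $C=2A_d$, and give
\[
  \Bigl(1+\frac r2\Bigr)\Bigl(1+\frac{\eta}{h_d}\Bigr)\le1+o(1).
\]
For large $n$ this forces $r=\eta=0$. Thus $S$ is independent and every other
vertex has neighbourhood $S$, which means that $G\cong K_{d,n-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
The same two propositions give $1+r/2\le(1+o(1))C/A_d$. Hence $r\le2C/A_d$
for large $n$, and $|X(S)|=n-d-r$.
\end{proof}

\medskip
\noindent\textbf{Statement of AI usage.}
This paper was written by an AI system. Its proofs have not been refereed or
formally verified.

\end{document}
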